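# Short proofs of the Positselski–Rosický theorems on cotorsion theories, covers and envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski and Rosický proved theorems on completeness of cotorsion theories and on existence of covers and envelopes in locally presentable abelian categories, and applied them to contramodules. We give short, self-contained proofs at full strength. Completeness follows from one factorization lemma, with no weak factorization systems. Covers and envelopes follow from two uses of the pigeonhole principle in an endomorphism monoid. For both theorems on covers, local presentability turns out to be unnecessary.

## 1. Results

### Notation

Categories are locally small, and membership in a class of objects is understood up to isomorphism.

An *$\mathcal A$-precover* of $Y$ is a morphism $p:A\to Y$ with $A\in\mathcal A$ through which every morphism from an object of $\mathcal A$ to $Y$ factors. It is a *cover* if every $h:A\to A$ with $ph=p$ is invertible. *Preenvelopes* and *envelopes* are dual.

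In an abelian category, $\mathcal S^\perp$ and ${}^\perp\mathcal S$ are the right and left $\operatorname{Ext}^1$-orthogonals of a class $\mathcal S$. An *$\mathcal S$-mono* is a monomorphism with cokernel in $\mathcal S$.

A *cotorsion theory* is a pair $(\mathcal F,\mathcal C)$ with $\mathcal C=\mathcal F^\perp$ and $\mathcal F={}^\perp\mathcal C$. It is *generated* by $\mathcal S$ if $\mathcal C=\mathcal S^\perp$. It is *complete* if every object $X$ fits into exact sequences $0\to X\to C\to F\to0$ and $0\to C'\to F'\to X\to0$ with $C,C'\in\mathcal C$ and $F,F'\in\mathcal F$.

An ordinal-indexed chain $(Z_i)_{i\le\alpha}$ is *smooth* if $Z_j=\operatorname{colim}_{i<j}Z_i$ for limit $j$. If in addition every $Z_i\to Z_{i+1}$ is an $\mathcal S$-mono, we call $Z_0\to Z_\alpha$ an *$\mathcal S$-composite*. It need not be monic, because directed colimits need not be exact. Write $F\in\operatorname{filt}(\mathcal S)$ if $0\to F$ is an $\mathcal S$-composite.

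### The theorems

The main result of [PR], as announced in its abstract, has three parts and an application. We prove all four.

**Theorem A (completeness).** *Let $\mathcal K$ be a locally presentable abelian category, and let $(\mathcal F,\mathcal C)$ be the cotorsion theory generated by a set $\mathcal S$.*

1. *$\operatorname{filt}(\mathcal S)\subseteq\mathcal F$.*
2. *If $X$ embeds in an object of $\mathcal C$, there is an exact sequence $0\to X\to C\to F\to0$ with $C\in\mathcal C$ and $F\in\operatorname{filt}(\mathcal S)$.*
3. *If $Y$ is a quotient of an object of $\operatorname{filt}(\mathcal S)$, there is an exact sequence $0\to C\to F\to Y\to0$ with $C\in\mathcal C$ and $F\in\operatorname{filt}(\mathcal S)$. If also $Y\in\mathcal F$, then $Y$ is a direct summand of $F$.*
4. *If every object is a quotient of an object of $\mathcal F$ and embeds in an object of $\mathcal C$, then $(\mathcal F,\mathcal C)$ is complete.*

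This is [PR, Theorem 4.8 and Corollary 3.6]. It contains the Grothendieck case [PR, Theorem 1.1], since Grothendieck categories have enough injectives.

**Theorem B (covers).** *Let $\mathcal K$ be a category with directed colimits, and let $\mathcal A$ be a class of objects closed under directed colimits.*

1. *Every object with an $\mathcal A$-precover has an $\mathcal A$-cover.*
2. *Suppose that $\mathcal K$ is additive and cocomplete, that $\mathcal A$ is closed under coproducts, and that every object of $\mathcal A$ is a directed colimit of objects from a fixed set $\mathcal A_0\subseteq\mathcal A$. Then every object has an $\mathcal A$-cover.*

Such a set $\mathcal A_0$ exists when $\mathcal A$ is accessible. Thus Theorem B contains [PR, Theorem 2.7 and Corollaries 2.8, 3.7, 4.17], which assume that $\mathcal K$ is locally presentable.

**Theorem C (envelopes).** *Let $\mathcal K$ be a cocomplete abelian category, $\mathcal F$ a class of objects, and $X$ an object. Suppose that the $\mathcal F$-monos with domain $X$ are closed under directed colimits in $X\downarrow\mathcal K$.*

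1. *If $X$ has an $\mathcal F$-mono into an object of $\mathcal F^\perp$, then it has an $\mathcal F^\perp$-envelope.*
2. *If $\mathcal K$ is locally presentable, $\mathcal F$ is closed under extensions, and $\mathcal S\subseteq\mathcal F$ is a set, then $X$ has a $\operatorname{filt}(\mathcal S)$-mono into an object of $\mathcal S^\perp$.*

With A(1), this gives [PR, Proposition 4.16 and Corollaries 3.10, 4.18, 4.20].

**Theorem D (contramodules).** *Let $R$ be a complete, separated topological ring with a countable base of neighborhoods of zero consisting of open right ideals. The flat and the cotorsion left $R$-contramodules form a complete cotorsion theory. Every contramodule has a flat cover and a cotorsion envelope. Every cotorsion theory generated by a set of flat contramodules is complete.*

This is [PR, Corollaries 7.8–7.11].

### Earlier proofs, and what is new

**Completeness.** The module case is due to Eklof and Trlifaj [ET]; see [SS, St] for exact categories. The proof in [PR], reworked in [PS, §§1–3], goes through weak factorization systems. It factors $X\to0$ and $0\to Y$, and must then show that the resulting maps are monic and epic. For this it uses a dictionary between lifting properties and Ext, together with its dual [PR, Lemma 4.2]. It also uses the fact that every $\operatorname{filt}(\mathcal S)$-mono is an $\mathcal S$-composite [PR, Lemma 4.6(a)].

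We instead factor the monomorphism and the epimorphism *given in the hypotheses*. The required maps are then monic and epic by cancellation, so that part of the proof disappears. The two classical ingredients, Quillen's small object argument and Eklof's lemma, remain, and we prove both.

**From precovers to covers.** The module case is due to Enochs [En]; see [Xu] for envelopes. The known arguments first force certain maps to be monic and then contradict a bound on chains of subobjects. In [PR] this requires kernel pairs, estimates of presentability ranks, and commutation of limits with sufficiently filtered colimits. Lemma 2 replaces all of this with a short computation in a monoid. I have not found that lemma, in this generality or with this proof, in the literature.

**Existence of precovers.** Part B(2) is due to El Bashir [EB] for Grothendieck categories. Its locally presentable versions [Kr, PR] quote his combinatorial theorem on pure subobjects inside kernels. We avoid that theorem, and deduce the precovers from the module case of Theorem A by an adjunction.

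**Contramodules.** Section 6 of [PR] uses an equivalence between separated contramodules and a functor category, a contramodule Nakayama lemma, and derived colimits. Lemma 3 and a pushout replace all three.

Apart from elementary category theory and homological algebra, we use only the Govorov–Lazard theorem (in §4) and the defining formalism of contramodules (in §5).

## 2. Completeness

We use two elementary facts about abelian categories.

* A pushout of a monomorphism is a monomorphism with the same cokernel. Conversely, if a morphism of short exact sequences is the identity on the third terms, its left square is a pushout.
* If $\operatorname{Ext}^1(S,B)=0$, then morphisms to $B$ extend along monomorphisms with cokernel $S$.

Let $\mathcal K$ be a locally presentable abelian category and $\mathcal S$ a set of objects. Then $\mathcal K$ is cocomplete and has a generator $U$. For each object $N$, the functor $\operatorname{Hom}(N,-)$ preserves $\kappa$-directed colimits for all large regular $\kappa$ [AR, Chapter 1].

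**Lemma 1.** *Every morphism $X\to Y$ factors as $X\xrightarrow{j}Z\xrightarrow{p}Y$, where $j$ is an $\mathcal S$-composite and*

$(*)$ *if $m:Z\to E$ is an $\mathcal S$-mono and $p':E\to Y$ extends $p$, then $m$ has a retraction $r$ with $pr=p'$.*

*Proof.* Consider all $S\in\mathcal S$ and $J\subseteq\operatorname{Hom}(U,S)$ for which the canonical map $G=U^{(J)}\to S$ is epic. Call its kernel $N\to G$ a *cell*. (This choice of cells comes from [SS] and [St, Proposition 5.3].) The cells form a set of $\mathcal S$-monos.

Every $\mathcal S$-mono $Z\to E$, with cokernel $E\to S$, is a pushout of a cell. Indeed, let $J$ consist of the maps $U\to S$ that lift to $E$. They are jointly epic, because the maps $U\to E$ are. Choosing lifts gives a morphism from $0\to N\to G\to S\to0$ to $0\to Z\to E\to S\to0$ which is the identity on $S$.

A *problem* for a morphism $W\to Y$ is a cell $N\to G$ together with maps $N\to W$ and $G\to Y$ forming a commutative square. A *solution* is a diagonal $G\to W$ making both triangles commute. Well-order the set of problems and push out along their cells one after another, taking colimits at limit steps. This gives an $\mathcal S$-composite $W\to W^\#$ over $Y$ such that every problem for $W$ acquires a solution in $W^\#$.

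Choose a regular $\kappa$ such that the domains of all cells are $\kappa$-presentable. Form the smooth chain over $Y$ with $X_0=X$ and $X_{i+1}=X_i^\#$, and put $Z=X_\kappa$. Concatenating chains shows that $X\to Z$ is an $\mathcal S$-composite. Every problem for $Z$ has a solution, since its map $N\to Z$ factors through some $X_i$ with $i<\kappa$.

Given $m$ and $p'$, write $m$ as a pushout of a cell $N\to G$. The maps $N\to Z$ and $G\to E\to Y$ form a problem. A solution $G\to Z$ and the identity of $Z$ together define $r:E\to Z$. ∎

**Proof of Theorem A.**

(1) This is Eklof's argument [ET, Lemma 1]. Let $(F_i)_{i\le\alpha}$ be a smooth chain of $\mathcal S$-monos from $0$ to $F$, and let $0\to B\to E\to F\to0$ be exact with $B\in\mathcal C$. We construct compatible lifts $k_i:F_i\to E$ of the maps $F_i\to F$. Then $k_\alpha$ splits the sequence.

At $0$ and at limit ordinals the lift is forced. Given $k_i$, let $E'=E\times_FF_{i+1}$. The map $k_i$ lifts the monomorphism $F_i\to F_{i+1}$ to $E'$, and so identifies $F_i$ with a subobject of $E'$ meeting $B$ trivially. The exact sequence
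$$0\to B\to E'/F_i\to F_{i+1}/F_i\to0$$
splits, so there is a retraction $E'\to B$ that kills $F_i$. Its kernel contains $F_i$ and maps isomorphically onto $F_{i+1}$. The inverse isomorphism, followed by $E'\to E$, is $k_{i+1}$.

(2) Apply Lemma 1 to a monomorphism $X\to B$ with $B\in\mathcal C$. Then $j$ is monic, because $pj$ is.

Since $B\in\mathcal S^\perp$, the map $p$ extends along every $\mathcal S$-mono out of $Z$. By $(*)$ all these monomorphisms split, so $Z\in\mathcal C$.

Let $(Z_i)$ be the chain defining $j$. The objects $\operatorname{coker}(X\to Z_i)$ form a smooth chain starting at $0$, whose steps are pushouts of the steps $Z_i\to Z_{i+1}$. Hence $\operatorname{coker}j\in\operatorname{filt}(\mathcal S)$.

(3) Apply Lemma 1 to an epimorphism $P\to Y$ with $P\in\operatorname{filt}(\mathcal S)$. Then $p$ is epic, because $pj$ is. Concatenating chains gives $Z\in\operatorname{filt}(\mathcal S)$.

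Put $C=\ker p$, and let $C\to D$ be an $\mathcal S$-mono. Push it out along $C\to Z$ to get an $\mathcal S$-mono $Z\to E$, and extend $p$ to $E$ by zero on $D$. Let $r$ be as in $(*)$. The composite $D\to E\xrightarrow{r}Z$ is killed by $p$, so it is a retraction of $D$ onto $C$. Thus $C\in\mathcal C$. If $Y\in\mathcal F$, the sequence $0\to C\to Z\to Y\to0$ splits.

(4) If $Y$ is a quotient of $P\in\mathcal F$, apply (3) to $\mathcal S\cup\{P\}$, which generates the same cotorsion theory. Together with (1) and (2), this gives both sequences. ∎

**Proof of Theorem C(2).** Apply Lemma 1 to $X\to0$. The last two paragraphs of the proof of A(2), with $B=0$, give $Z\in\mathcal S^\perp$ and $\operatorname{coker}j\in\operatorname{filt}(\mathcal S)$. By induction, $X\to Z_i$ is an $\mathcal F$-mono for every $i>0$: use closure under extensions at successor steps and the hypothesis on directed colimits at limit steps. So $j$ is monic. ∎

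## 3. Covers and envelopes by pigeonhole

An object is *weakly terminal* if every object has a morphism to it. A retract of a weakly terminal object is weakly terminal.

**Lemma 2.** *In a category with directed colimits, every weakly terminal object $T$ has a retract all of whose endomorphisms are invertible.*

The plan is to find a minimal left ideal, then an idempotent in it, then a group. This pattern is classical in semigroup theory [Cl] and in Ellis's work on compact semigroups. Here the pigeonhole principle takes the place of compactness.

*Proof.* Let $M=\operatorname{End}(T)$, and fix an infinite cardinal $\kappa>|M|$. We can recursively build chains of copies of $T$, that is, families
$$t_{ji}\in M\quad(i\le j\le\kappa),\qquad t_{ii}=1,\qquad t_{kj}t_{ji}=t_{ki},$$
choosing each successor step $t_{i+1,i}$ as we please. At a limit ordinal, take the colimit of the chain built so far and map it to $T$.

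*Step 1. There is $a\in M$ such that $a\in Mxa$ for every $x\in M$.*

Otherwise, choose for each $a$ an element $x(a)$ with $a\notin Mx(a)a$. Build a chain with $t_{i+1,i}=x(t_{i0})$. For $i<j$ we have $t_{j0}\in Mx(t_{i0})t_{i0}$, so $t_{j0}\ne t_{i0}$. This contradicts $\kappa>|M|$.

Fix such an $a$. Then
$$Mu=Ma\quad\text{for every }u\in Ma.\tag{1}$$

*Step 2. The set $Ma$ contains an idempotent.*

Build a chain with $t_{i+1,i}=a$ for all $i$. Then $t_{ji}\in Ma$ whenever $i<j$. Since $\kappa>|M|$, there are $i<j<\kappa$ with $t_{\kappa i}=t_{\kappa j}$. Call this element $y$, and put $e=t_{ji}$, so that $ye=y$. By (1), $e=zy$ for some $z\in M$. Hence
$$e^2=zye=zy=e.$$

*Step 3. Split the idempotent.*

Write $e=sr$ with $r:T\to T'$, $s:T'\to T$ and $rs=1$. This is possible: take for $T'$ the colimit of $T\xrightarrow{e}T\xrightarrow{e}\cdots$.

Let $f\in\operatorname{End}(T')$. Then $sfr=sfre\in Ma$, so (1) gives $w\in M$ with $e=wsfr$. Therefore
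$$1=res=(rws)f.$$
A monoid in which every element has a left inverse is a group. ∎

**Proof of Theorem B(1).** The morphisms $A\to Y$ with $A\in\mathcal A$ form a full subcategory of $\mathcal K\downarrow Y$ with directed colimits. Its weakly terminal objects are the precovers. The covers are those precovers whose endomorphisms are all invertible. Apply Lemma 2. ∎

**Proof of Theorem C(1).** The $\mathcal F$-monos with domain $X$ form a full subcategory of $X\downarrow\mathcal K$ with directed colimits. An $\mathcal F$-mono $X\to C$ with $C\in\mathcal F^\perp$ is weakly terminal in it, since morphisms to $C$ extend along $\mathcal F$-monos.

Lemma 2 gives a retract $X\to C'$ whose endomorphisms are all invertible. As a summand of $C$, the object $C'$ lies in $\mathcal F^\perp$. Since $X\to C'$ is an $\mathcal F$-mono, it is an $\mathcal F^\perp$-preenvelope, and hence an envelope. ∎

## 4. Existence of precovers

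We first recall Enochs's deduction [BEE] of flat precovers over a ring $\Lambda$ from Theorem A.

Let $\mathcal S$ be a set of representatives of the flat modules of cardinality at most $|\Lambda|+\aleph_0$. Every nonzero module has a nonzero pure submodule of at most that cardinality: start with one element and adjoin solutions of solvable finite linear systems, $\omega$ times. A submodule of a flat module is pure exactly when the quotient is flat, and it is then flat itself. Unions of chains of pure submodules are pure. Choosing small pure submodules in successive quotients therefore puts every flat module in $\operatorname{filt}(\mathcal S)$.

Conversely, $\operatorname{filt}(\mathcal S)$ consists of flat modules, since flatness passes to extensions and directed colimits. By A(1) and A(3), every module $M$ fits into an exact sequence $0\to C\to F\to M\to0$ with $F$ flat and $\operatorname{Ext}^1(F',C)=0$ for all flat $F'$. So $F\to M$ is a flat precover.

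**Proof of Theorem B(2).** Let $G\in\mathcal A$ be the coproduct of the objects of $\mathcal A_0$, and put $\Lambda=\operatorname{End}(G)$. The functor
$$H=\operatorname{Hom}(G,-):\mathcal K\to\operatorname{Mod-}\Lambda$$
has a left adjoint $L$. It sends the cokernel of a matrix $\Lambda^{(J)}\to\Lambda^{(I)}$ to the cokernel of the same matrix $G^{(J)}\to G^{(I)}$. We claim that
$$\mathcal A=\{LF: F\text{ is a flat }\Lambda\text{-module}\}.$$
(For module categories $\mathcal K$, this description appears in [PPT].)

By the Govorov–Lazard theorem [La], a flat module $F$ is a directed colimit of finitely generated free modules. So $LF$ is a directed colimit of objects $G^n$, and lies in $\mathcal A$.

Conversely, let $A=\operatorname{colim}A_i$ be a directed colimit with $A_i\in\mathcal A_0$. Each $A_i$ is a retract of $G$. Hence $HA_i$ is projective, and the counit $LHA_i\to A_i$ is invertible, because both statements hold for $G$. Thus $A\cong L(\operatorname{colim}HA_i)$, and $\operatorname{colim}HA_i$ is flat. This proves the claim.

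Now let $F\to HY$ be a flat precover. By adjunction, every morphism $LF'\to Y$ with $F'$ flat factors through $LF\to Y$. So $Y$ has an $\mathcal A$-precover, and B(1) gives a cover. ∎

This completes the proofs of Theorems A–C.

## 5. Contramodules

Let $R$ be as in Theorem D, with a base $R=I_0\supseteq I_1\supseteq\cdots$ of open right ideals. We recall the definitions and their formal consequences; see [BPS, §2].

Let $R[[X]]$ be the set of formal sums $\sum_{x\in X}r_xx$ whose coefficients tend to zero. Such a sum has countable support. A *contramodule* is an algebra over the monad $X\mapsto R[[X]]$, that is, a left module with associative summation operations $\sum r_xm_x$ for such coefficient families.

Contramodules form a locally presentable abelian category. Kernels, cokernels and $\aleph_1$-directed colimits are computed on the underlying groups. The free contramodules $R[[X]]$ are projective. For a contramodule $M$, let $I_n*M$ be the subgroup of all sums $\sum r_xm_x$ with coefficients in $I_n$. In particular, $I_n*R[[X]]=I_n[[X]]$. Call $M$ *separated* if $\bigcap_nI_n*M=0$.

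A right module $N$ is *discrete* if its elements have open annihilators. Then $N^+=\operatorname{Hom}_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$ is a contramodule. The *contratensor product* $N\odot M$ is the quotient of $N\otimes_{\mathbb Z}M$ by the relations $b\otimes\sum r_xm_x=\sum br_x\otimes m_x$. It preserves colimits in each variable, and
$$\operatorname{Hom}(M,N^+)=(N\odot M)^+,\qquad N\odot R[[X]]=N^{(X)},\qquad (R/I_n)\odot M=M/(I_n*M).$$

A contramodule $F$ is *flat* if $-\odot F$ is exact on discrete modules. Let $\mathcal F$ be the class of flat contramodules. It contains the free ones. The objects of $\mathcal F^\perp$ are called *cotorsion*. Call a morphism $u$ *pure* if $N\odot u$ is injective for every discrete $N$. Flatness and purity pass to directed colimits, because directed colimits of abelian groups are exact.

The next lemma is the one step that uses convergence in $R$. Its successive approximation is of the kind used in [PR, Lemma 6.3]. Applying it to the *closure* of the relations gives purity and separatedness at once.

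**Lemma 3.** *If $P=R[[X]]$ and $F=P/Q$ is flat, then $Q\to P$ is pure and $F$ is separated.*

*Proof.* Put $P_n=I_n[[X]]$ and
$$K(N)=\ker(N\odot P\to N\odot F)=\operatorname{im}(N\odot Q\to N\odot P).$$
The functor $K$ preserves direct sums. It is exact, being the kernel of an epimorphism of exact functors.

If $q\in Q\cap P_n$, its class in $K(R/I_{n+1})\subseteq P/P_{n+1}$ maps to zero in $K(R/I_n)$. So it comes from $K(I_n/I_{n+1})$, and hence from $(I_n/I_{n+1})\odot Q$. Writing $I_nQ$ for the group of *finite* sums of products, we get
$$Q\cap P_n\subseteq I_nQ+P_{n+1}.\tag{2}$$

Let $\overline Q=\bigcap_m(Q+P_m)$. Every element of $\overline Q\cap P_n$ is congruent modulo $P_{n+1}$ to an element of $Q\cap P_n$. So (2) gives
$$\overline Q\cap P_n\subseteq I_nQ+(\overline Q\cap P_{n+1}).$$

Starting from $p\in\overline Q\cap P_n$ and iterating, we find finite sums $s_m\in I_mQ$, for $m\ge n$, with $p-(s_n+\dots+s_m)\in P_{m+1}$. The coefficients of all these sums together tend to zero. So their terms have a contramodule sum $s\in I_n*Q$, and $s-(s_n+\dots+s_m)\in P_{m+1}$. Hence $p-s\in\bigcap_mP_m=0$. We have shown that
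$$\overline Q\cap P_n\subseteq I_n*Q.\tag{3}$$

For $n=0$, this says that $\overline Q=Q$, so $F$ is separated. For general $n$, it shows that the surjection $N\odot Q\to K(N)$ is bijective when $N=R/I_n$. Both functors preserve direct sums and cokernels, and every discrete module is the cokernel of a map between direct sums of modules $R/I_n$. So the map is bijective for all $N$. ∎

**Lemma 4.**

1. *$\mathcal F={}^\perp\{N^+:N\text{ discrete}\}$. Hence $(\mathcal F,\mathcal F^\perp)$ is a cotorsion theory, $\mathcal F$ is closed under extensions, and every $\mathcal F$-mono is pure.*
2. *A pure morphism $u:G\to F$ with $F$ flat is an $\mathcal F$-mono, and $G$ is flat.*

*Proof.* (1) A morphism $u$ is pure exactly when $\operatorname{Hom}(u,N^+)$ is surjective for all $N$. So Lemma 3 gives $\operatorname{Ext}^1(F,N^+)=0$ for flat $F$. Conversely, if these groups all vanish, then $N\mapsto\operatorname{Hom}(F,N^+)=(N\odot F)^+$ is exact, so $F$ is flat. The other assertions follow.

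(2) The functor $-\odot G$ is a right exact subfunctor of the exact functor $-\odot F$, so it is exact. The quotient functor $-\odot\operatorname{coker}u$ is then exact too. Purity at $N=R/I_n$ gives $\ker u\subseteq I_n*G$ for all $n$. By Lemma 3, $G$ is separated, so $\ker u=0$. ∎

**Proof of Theorem D.** We check the hypotheses of Theorems A–C.

*Step 1. The $\mathcal F$-monos are closed under directed colimits under any $X$.*

Let $0\to X\to E_i\to F_i\to0$ be a directed system of exact sequences under $X$, with each $F_i$ flat. Put $P_i=R[[E_i]]$ and $Q_i=\ker(P_i\to E_i\to F_i)$. Then $X\to E_i$ is a pushout of $Q_i\to P_i$, naturally in $i$.

So $X\to\operatorname{colim}E_i$ is a pushout of $\operatorname{colim}Q_i\to\operatorname{colim}P_i$. The latter map is pure and has flat codomain. By Lemma 4(2) it is an $\mathcal F$-mono, and hence so is its pushout.

*Step 2. Every nonzero contramodule $M$ has a small nonzero pure subcontramodule.*

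Here *small* means of cardinality at most $\mu=2^{|R|+\aleph_0}$. Since $\mu^{\aleph_0}=\mu$, small subsets generate small subcontramodules. Thus $M$ is the $\aleph_1$-directed colimit of its small subcontramodules. Purity can be tested on finitely generated discrete modules $N$. These are small, and there are at most $\mu$ of them up to isomorphism.

Let $G\subseteq M$ be small. An element of $N\odot G$ that vanishes in $N\odot M$ already vanishes in $N\odot G'$ for some small $G'\supseteq G$. There are at most $\mu$ such elements altogether, so one small $G'$ serves for all of them.

Start with a nonzero small $G$ and iterate $\omega_1$ times, taking generated subcontramodules at countable limit stages. The union is small, and it is the colimit of the chain. It is therefore pure in $M$.

*Step 3. We have $\mathcal F=\operatorname{filt}(\mathcal S)$, where $\mathcal S$ is a set of representatives of the small flat contramodules.*

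Given a flat $F$, we build a smooth chain of subcontramodules $F_i$ with $F/F_i$ flat, starting with $F_0=0$. If $F_i\ne F$, let $F_{i+1}/F_i$ be a small nonzero pure subcontramodule of $F/F_i$. By Lemma 4(2), it belongs to $\mathcal S$, and $F/F_{i+1}$ is flat. At a limit stage, $\operatorname{colim}F_i\to F$ is pure by Lemma 4(1), and so is an $\mathcal F$-mono by Lemma 4(2).

The chain increases strictly until it reaches $F$. By A(1) and Lemma 4(1),
$$\mathcal F\subseteq\operatorname{filt}(\mathcal S)\subseteq{}^\perp(\mathcal S^\perp)\subseteq{}^\perp(\mathcal F^\perp)=\mathcal F.$$
In particular, $\mathcal S^\perp=\mathcal F^\perp$.

*Conclusion.* Every contramodule is a quotient of a free one, so A(3) and C(2) show that $(\mathcal F,\mathcal F^\perp)$ is complete. Then B(1) gives flat covers, and C(1) gives cotorsion envelopes.

Finally, consider a cotorsion theory generated by a set of flat contramodules. Its left class contains the free contramodules. Its right class contains the cotorsion ones, and we have just shown that every contramodule embeds in one of these. It is complete by A(4). ∎
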